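\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\title{\normalsize\textbf{EXACT LOG-NORMAL TAILS FOR THE LIOUVILLE QUANTUM GRAVITY METRIC}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the tails of macroscopic distances in the Liouville quantum gravity metric, for every parameter $\xi>0$. If $D$ is the distance across or around an annulus, or across a rectangle, then $\P(\pm\xi^{-1}\log D\ge s)=\exp\{-(s+\alpha_\pm\log s)^2/2v_\pm+O(s)\}$. The variances $v_\pm$ are given by the logarithmic capacity of a segment or a circle, and $\alpha_+=Q$, $\alpha_-=1/\xi-Q$, where $Q$ is the background charge. Earlier estimates identified neither variance, and left the speed of the upper tail between $s^2/\log s$ and $s^2$. The lower tail formula also holds for the distance between two points, and we show that the geodesic straightens when this distance is conditioned to be small. The proof adapts a coarse-graining of Rodriguez and Zhang for level sets of the planar free field, in a form where the entropy of a porous set is paid for by its excess capacity.
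\end{abstract}

{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

A standard heuristic for Gaussian fields says that a rare event occurs through the cheapest deterministic shift which makes it typical. In Liouville quantum gravity (LQG), raising the underlying free field by $s$ multiplies distances by $e^{\xi s}$, and doing so in a bounded region costs an energy of order $s^2$. One therefore expects a macroscopic distance $D$ to satisfy
\begin{equation}\label{heur}
\P(\pm\xi^{-1}\log D\ge s)\approx e^{-s^2/2v_\pm}
\end{equation}
for some $v_\pm>0$. Gaussian concentration does not yield this directly, because a planar function of bounded energy can be arbitrarily large on small sets. The available estimates identify neither of the constants $v_\pm$. For the upper tail they do not identify the speed either, and leave a gap between $s^2/\log s$ and $s^2$ which goes back to \cite{DF}.

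In this article we close this gap for the LQG metric, compute $v_\pm$, and find the next term in the expansion. The remaining error amounts to multiplying $D$ by a bounded factor.

\subsection{Model and main result}

Let $h$ be the whole-plane Gaussian free field (GFF), normalised to have average zero on the unit circle. In the open unit disc $\D$ its covariance is $\log(1/|z-w|)$. Fix $\xi>0$, and let $D_h$ be the LQG metric with parameter $\xi$ and background charge $Q=Q(\xi)>0$, constructed in \cite{DDDF,GM,DG1,DG2}. For $\gamma$-LQG with $\gamma\in(0,2)$ one has $\xi=\gamma/d_\gamma$ and $Q=2/\gamma+\gamma/2$, where $d_\gamma$ is the Hausdorff dimension. The critical and supercritical phases $Q\le2$ are included throughout. The length of a path always means its $D_h$-length.

\medskip\noindent\textbf{Main result.} We consider the following distances $D$.
\begin{itemize}
\item[(A)] The distance between the two boundary circles of $\{a<|z|<b\}$, where $0<a<b<1$. Set $v_-=\log\frac4{b-a}$ and $v_+=\log\frac1a$.
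\item[(B)] The distance around this annulus, i.e.\ the infimal length of a loop in it which separates its boundary circles. Set $v_-=\log\frac1a$ and $v_+=\log\frac4{b-a}$.
\item[(C)] The infimal length of a left-right crossing of a closed axis-parallel rectangle $R\subset\D$ of width $a$ and height $b$. Set $v_-=\log\frac4a$ and $v_+=\log\frac4b$.
\item[(D)] The distance $D_h(K,K')$ between non-empty compact sets, possibly points, at Euclidean distance $\ell>0$, where the closed $\ell$-neighbourhood of $K$ lies in $\D$. Set $v_-=\log\frac4\ell$.
\end{itemize}

\begin{theorem}\label{T1}
Let $\alpha_+=Q$ and $\alpha_-=1/\xi-Q$. With the sign $-$ in cases \textup{(A)--(D)}, and with the sign $+$ in cases \textup{(A)--(C)},
\begin{equation}\label{tail}
\log\P\big(\pm\xi^{-1}\log D\ge s\big)=-\frac{(s+\alpha_\pm\log s)^2}{2v_\pm}+O(s)\quad\text{as }s\to\infty.
\end{equation}
Moreover, there are $c,C\in(0,\infty)$ such that for all $p\ge1$,
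\begin{equation}\label{mom}
c\,p^{-\xi\alpha_\pm}e^{\xi^2v_\pm p/2}\le\E[D^{\pm p}]^{1/p}\le C\,p^{-\xi\alpha_\pm}e^{\xi^2v_\pm p/2}.
\end{equation}
\end{theorem}

The two halves of Theorem~\ref{T1} are proved separately, as Theorems~\ref{UB} and~\ref{LB}. The leading term of the upper tail extends to arbitrary shapes. A \emph{continuum} is a compact connected set with more than one point, and $\capa$ denotes logarithmic capacity.

\begin{theorem}\label{T2}
Let $K$ be a continuum and $U$ an open set with $K\subset U\subset\overline U\subset\D$. Then
\[
\log\P\big(D_h(K,\partial U)\ge e^{\xi s}\big)=-\frac{s^2}{2\log(1/\capa K)}+O(s\log s).
\]
\end{theorem}

The lower tail of the same distance is covered by case (D). We can also describe how two points come to be very close.

\begin{theorem}\label{T3}
Let $z\ne w$ be such that the closed disc with centre $z$ and radius $|z-w|$ lies in $\D$, and let $\delta>0$. There is $c>0$ such that the following holds for large $s$. Conditionally on $D_h(z,w)\le e^{-\xi s}$, with probability at least $1-e^{-cs^2}$, every geodesic from $z$ to $w$ stays within Euclidean distance $\delta$ of the segment $[z,w]$.
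\end{theorem}

\noindent\textbf{Discussion.} A segment of length $\ell$ has capacity $\ell/4$, and a circle of radius $a$ has capacity $a$. In each case, $e^{-v_-}$ is thus the least capacity of an admissible path, and $e^{-v_+}$ is the least capacity of a curve blocking all admissible paths. For example, when $\gamma=\sqrt{8/3}$ one has $\xi=1/\sqrt6$ and $\xi Q=5/6$, so that for $0<|z|<1$ and $\varepsilon\to0$,
\[
\P\big(D_h(0,z)\le\varepsilon\big)=\exp\Big\{-\frac{3}{\log(4/|z|)}\Big(\log\frac1\varepsilon+\frac16\log\log\frac1\varepsilon+O(1)\Big)^2\Big\}.
\]
In general the coefficient of the iterated logarithm is $1-\xi Q$, the distance exponent of Liouville first passage percolation (LFPP).

The restriction to $\D$ only fixes a normalisation. By scaling, the results apply to $r^{-\xi Q}e^{-\xi h_r(x)}D_h$ inside any disc with centre $x$ and radius $r$, where $h_r(x)$ is the circle average. The following consequence holds anywhere in the plane. We write $D_h(\cdot,\cdot\,;U)$ for the internal metric of $U$.

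\begin{corollary}\label{C1}
If $U$ is open and connected and $K_1,K_2\subset U$ are disjoint continua, then $\P(|\log D_h(K_1,K_2;U)|\ge s)\le Ce^{-cs^2}$ for all $s\ge0$.
\end{corollary}

\subsection{Ideas of the proof}

\noindent\textbf{Few boxes and a sharp capacity.} Our starting point is the method of Rodriguez and Zhang \cite{RZ} for the one-arm probability of planar GFF level sets. They replace a path by a small number of separated boxes, selected through a projection onto a line. The field in each box splits into an independent local part and a harmonic part. The cost of moving all harmonic parts together is given, with the exact constant, by the capacity of the resulting porous set. We follow this plan, with $n\asymp s$ discs.

\smallskip\noindent\textbf{Excess capacity pays for entropy.} Counting the positions of the discs gives a factor $e^{Cs\log s}$, which would hide the second term of \eqref{tail}. Two changes reduce it to $e^{Cs}$. First, each disc carries the same equilibrium mass of the extremal curve. On a segment this places the discs at the Chebyshev nodes, with radii decreasing towards the tips. Second, we keep the gain in capacity that occurs when consecutive discs are far apart. This gain is a summable weight, see \eqref{energy} and \eqref{sum}.

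\smallskip\noindent\textbf{From level sets to distances.} A short path meets $n$ disjoint transversal curves, so its length is at least a sum of $n$ local distances. For the upper tail the transversal curves are themselves admissible paths, and each must carry a large local distance. In both cases a moment of $D$ is bounded by a sum of moments of products of local variables.

\smallskip\noindent\textbf{Lower bounds.} As in \cite{RZ}, we decompose the field in a tube around the extremal curve and change the measure. A shift of height $t\asymp s$ drops by order one at distance $1/s$ from the curve, which sets the width of the tube. We flatten the field in the tube at a cost $e^{-Cs}$. Crossing the tube then takes length $s^{-\xi Q}e^{\xi t}$, and following it takes length $s^{1-\xi Q}e^{\xi t}$. This explains the values of $\alpha_\pm$.

\subsection{Related works and organisation}

Dub\'edat and Falconet \cite{DF} studied crossing lengths for approximations of star-scale invariant fields. They bounded the lower tail between $ce^{-Cs^2}$ and $Ce^{-cs^2}$, and the upper tail between $ce^{-Cs^2}$ and $Ce^{-cs^2/\log s}$. Upper bounds of the same form are key inputs to the tightness of LFPP \cite{DDDF,DG1}. For the limiting metric, superpolynomial concentration in the setting of Corollary~\ref{C1} is proved in \cite{DFGPS,Pf}. To our knowledge these are the best previous estimates. Our results concern the limiting metric, and we make no claim of uniformity over its approximations.

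The control of harmonic averages by capacity is due to Sznitman \cite{Sz}, and was applied to paths in \cite{GRS} before \cite{RZ}. The capacity of a path also governs connections in excursion sets of other Gaussian fields \cite{AMS,MS}. Our flattening step uses the classical link between metric entropy and small ball probabilities, cf.~\cite{KL}. There is an exactly solvable analogue of \eqref{mom}. For the mass $Y$ of the multiplicative chaos $e^{\xi h}$ on the unit circle, $\xi<\sqrt2$, the Fyodorov--Bouchaud formula \cite{Re} gives $\E[Y^{-p}]^{1/p}\asymp p^{\xi^2/2}$. This has the form \eqref{mom}, with $v_-=0$ and with $\xi Q$ replaced by the scaling exponent $1+\xi^2/2$ of that measure.

\medskip\noindent\textbf{Organisation.} Section~\ref{S2} lists the inputs. Section~\ref{S3} derives the upper bounds from an energy estimate for porous sets, proved in Section~\ref{S4}, and from a bound on harmonic averages, proved in Section~\ref{S7}. Section~\ref{S5} contains the lower bounds. Theorems~\ref{T2} and~\ref{T3} and Corollary~\ref{C1} are proved in Section~\ref{S6}.

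Constants $c,C\in(0,\infty)$ may vary between occurrences. They may depend on $\xi$ and on the fixed sets under consideration, but never on $n$, $s$ or $p$.

\section{Useful facts}\label{S2}

We write $B(z,r)$ and $\bar B(z,r)$ for open and closed Euclidean discs. We use the following properties of $D_h$, see \cite[Section 1.3]{DG2}. It is a length metric, which may take the value $\infty$, and paths of finite length are continuous for the Euclidean topology. The next two properties also hold if a random continuous function is added to $h$.
\begin{itemize}
\item \emph{Locality.} The internal metric of a deterministic open set is a.s.\ a function of the field in that set.
\item \emph{Weyl scaling.} Almost surely, for every continuous $f$, the metric $D_{h+f}$ is obtained by weighting the $D_h$-length element by $e^{\xi f}$.
\end{itemize}
For fixed $z$ and $r$, the metric $r^{-\xi Q}e^{-\xi h_r(z)}D_h(z+r\,\cdot,z+r\,\cdot)$ has the law of $D_h$. Two fixed points are a.s.\ at finite distance and joined by a geodesic \cite[Propositions 1.11 and 1.12]{Pf}. Finally, in the setting of Corollary~\ref{C1}, $D_h(K_1,K_2;U)$ has finite moments of all positive and negative orders, by \cite[Proposition 3.1]{DFGPS} and \cite[Proposition 1.8]{Pf}.

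\medskip\noindent\textbf{Local distances.} Let $m(z,r)$ be the distance across the annulus $B(z,2r)\setminus\bar B(z,r)$. Let $M(z,r)$ be the distance around this annulus plus $D_h(\partial B(z,r/4),\partial B(z,5r))$. Thus $m\le M$, and both involve only paths in $\bar B(z,5r)$. Define $W^\pm(z,r)$ by
\[
m(z,r)=r^{\xi Q}e^{\xi W^-(z,r)},\qquad M(z,r)=r^{\xi Q}e^{\xi W^+(z,r)}.
\]
A loop around an annulus can be assembled from finitely many crossings. The facts above therefore give:
\begin{equation}\label{input}
\begin{array}{c}\text{the law of $W^\pm(z,r)-h_r(z)$ does not depend on $(z,r)$,}\\ \text{and has exponential moments of all real orders.}\end{array}
\end{equation}
A \emph{chain} is a sequence $(z_i,r_i)_{i\le N}$ with $|z_{i+1}-z_i|\le r_i/4$ and $r_{i+1}/r_i\in[\frac12,2]$. It is \emph{closed} if its first and last terms coincide.

\begin{lemma}[Gluing]\label{glue}
Given a chain and $\varepsilon>0$, there are loops $\gamma_i$ around $B(z_i,2r_i)\setminus\bar B(z_i,r_i)$ such that any point of $\gamma_1$ is joined to any point of $\gamma_N$ by a path in $\bigcup_i\bar B(z_i,5r_i)$ of length at most $\varepsilon+\sum_iM(z_i,r_i)$. If the chain is closed, this path can be taken closed, and homotopic in this union to the polygon through the $z_i$.
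\end{lemma}

\begin{proof}
Choose loops $\gamma_i$ and crossings $\beta_i$ that nearly achieve the two terms of $M(z_i,r_i)$. Both $\gamma_i$ and $\gamma_{i+1}$ surround $\bar B(z_i,r_i/4)$ and lie in $B(z_i,5r_i)$, so $\beta_i$ meets both. Follow $\gamma_1,\beta_1,\gamma_2,\dots,\gamma_N$ in turn. The piece from $\gamma_i$ to $\gamma_{i+1}$ stays in the convex set $\bar B(z_i,5r_i)$, which contains $z_i$ and $z_{i+1}$. This gives the last claim, with $\gamma_N=\gamma_1$.
\end{proof}

\noindent\textbf{Markov property and shifts.} Let $O$ be an ellipse or a finite union of disjoint discs, open and with closure in $\D$. Then $h=\fh+\mathring h$, where $\fh$ is harmonic in $O$ and $\mathring h$ is an independent zero-boundary GFF on $O$, with independent restrictions to the components; see e.g.~\cite[Lemma 2.2]{GMS}. If $B(z,8r)\subset O$, let $\mathring W^\pm(z,r)$ be the variables computed with the field $h-\chi\fh$. Here $\chi$ is a continuous cut-off with compact support in $O$, equal to $1$ on $B(z,6r)$. By locality they are functions of $\mathring h|_{B(z,6r)}$, and by Weyl scaling,
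\begin{equation}\label{weyl}
\inf_{\bar B(z,5r)}\fh\le W^\pm(z,r)-\mathring W^\pm(z,r)\le\sup_{\bar B(z,5r)}\fh.
\end{equation}
Set $\omega(z,r)=\sup_{\bar B(z,5r)}|\fh-\fh(z)|$. The next lemma is proved in Section~\ref{S7}.

\begin{lemma}\label{local}
If $B(z,8r)\subset O$ and $\dist(z,\partial O)\le100r$, then for every $q>0$,
\[
\E\big[e^{q\omega(z,r)}\big]+\E\big[e^{q|\mathring W^\pm(z,r)|}\big]\le C(q),
\]
uniformly in $O$, $z$ and $r$.
\end{lemma}

If $\cN$ is a Gaussian linear functional of $h$ and $f=\operatorname{Cov}(h(\cdot),\cN)$, the Cameron--Martin formula reads
\begin{equation}\label{CM}
\P(h\in S)=\E\big[1_S(h+f)\,e^{-\cN-\frac12\Var\cN}\big].
\end{equation}
Every smooth $f$ with compact support in $\D$ arises in this way, with $\Var\cN=\|f\|_\nabla^2:=\frac1{2\pi}\int|\nabla f|^2$. For such $f$, the same formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
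\P(h\in S)\ge\P(h+f\in S)^2\,e^{-\|f\|_\nabla^2}.
\end{equation}

\noindent\textbf{Potential theory.} We refer to \cite{Ra}. For a continuum $E$, let $g_E$ be the Green function of the unbounded component of its complement with pole at infinity, extended by zero. It is continuous, the set $\{g_E\le t\}$ has capacity $e^t\capa E$, and the equilibrium measure $\mu_E$ satisfies
\begin{equation}\label{eqm}
\int\log\frac1{|z-w|}\,\mu_E(dw)=\log\frac1{\capa E}-g_E(z).
\end{equation}
Let $\psi$ be the exterior conformal map of $E$, with $\psi(\zeta)\sim\zeta\capa E$ at infinity. For $w\in E$, the function $u\mapsto\capa E/(\psi(1/u)-w)$ is normalised and univalent in $\D$. Koebe's growth theorem gives $|\psi(\zeta)-w|\ge\capa E\,(|\zeta|-1)^2/|\zeta|\ge\capa E\,\log^2|\zeta|$, that is,
\begin{equation}\label{holder}
g_E(z)^2\le\dist(z,E)/\capa E.
\end{equation}
The one-quarter theorem gives $\capa E\ge|z-w|/4$ for all $z,w\in E$, with equality only if $E=[z,w]$.

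\section{Upper bounds}\label{S3}

\begin{theorem}\label{UB}
The upper bounds in \eqref{tail} and \eqref{mom} hold.
\end{theorem}

We first describe the coarse-graining. A \emph{frame} of size $n$ consists of compact sets $F_1,\dots,F_n$, called fibres, radii $r_1,\dots,r_n$, and a constant $v$. We use two kinds.

A \emph{linear frame} is built from a $1$-Lipschitz function $\Phi:\mathbb C\to\mathbb R$, a compact set $H\subset\D$ and a length $\ell\in(0,2)$. With $t(\theta)=\frac\ell2(1-\cos\theta)$ and $\vartheta_j=\pi(j-\frac12)/n$, it is given by
\[
F_j=H\cap\{\Phi=t(\vartheta_j)\},\qquad r_j=\frac{\ell\sin\vartheta_j}{100n},\qquad v=\log\frac4\ell.
\]
A \emph{radial frame} is built from $0<a<b<1$, and is given by
\[
F_j=e^{2\pi ij/n}[a,b],\qquad r_j=\frac a{100n},\qquad v=\log\frac1a.
\]
For points $\mathbf z=(z_1,\dots,z_n)$ and radii $r_1,\dots,r_n$, put
\[
\Delta(\mathbf z)=\inf\Big\{\prod_jr_j\prod_{j\ne k}|x_j-x_k|:\ x_j\in B(z_j,6r_j)\Big\},\qquad d_j=\frac{|z_{j+1}-z_j|}{r_j}.
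\]
Products over $j\ne k$ range over ordered pairs. The quantity $\log(1/\Delta)$ measures the logarithmic energy of the porous set formed by the discs.

\begin{proposition}[Coarse-graining]\label{CG}
For either kind of frame and all large $n$,
\begin{equation}\label{radii}
C^{-n}\le\prod_j(nr_j)\le C^n,\qquad r_{j+1}/r_j\in[\tfrac13,3],\qquad r_1\ge cn^{-2}.
\end{equation}
Moreover, for all $\mathbf z\in F_1\times\dots\times F_n$, the discs $B(z_j,8r_j)$ are disjoint, their closures lie in $\D$, and
\begin{equation}\label{energy}
\Delta(\mathbf z)\ge C^{-n}e^{-vn^2}\prod_{j<n}d_j^2.
\end{equation}
If the frame is linear, then $0<\Phi<\ell$ on these discs.
\end{proposition}

\begin{lemma}[Harmonic averages]\label{HA}
Let $B(z_j,8r_j)$, $j\le n$, be any disjoint discs with closures in $\D$. Then for all $q>0$,
\[
\E\Big[\exp\Big\{\pm q\sum_jW^\pm(z_j,r_j)\Big\}\Big]\le C(q)^n\,\Delta(\mathbf z)^{-q^2/2},
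\]
where $C(q)$ is bounded for bounded $q$.
\end{lemma}

These two statements are proved in Sections~\ref{S4} and~\ref{S7}. We now combine them. Given a frame, choose sets $Z_j\subset F_j$ which are $r_j/10$-separated and $r_j/4$-dense in $F_j$. If $F_j$ is a segment or a circle, take equally spaced points which, with the radius $r_j$, form a chain joining the endpoints or a closed chain. Let $\mathcal A=Z_1\times\dots\times Z_n$. By Proposition~\ref{CG}, the points of $Z_{j+1}$ are $cr_j$-separated and lie at distance at least $8r_j$ from $F_j$. Hence
\begin{equation}\label{count}
|Z_1|\le Cn^4,\qquad\sum_{z_{j+1}\in Z_{j+1}}d_j^{-3}\le C\quad\text{for each }z_j\in Z_j.
\end{equation}
Fix $q=3+3/\xi$, so that $q^2\ge3+3q/\xi$. Apply Lemma~\ref{HA} and \eqref{energy}, then sum over $z_n,z_{n-1},\dots,z_1$ using \eqref{count}. This yields
\begin{equation}\label{sum}
\sum_{\mathbf z\in\mathcal A}\ \prod_{j<n}d_j^{3q/\xi}\ \E\Big[e^{\pm q\sum_jW^\pm(z_j,r_j)}\Big]\le C^ne^{q^2vn^2/2}\sum_{\mathbf z\in\mathcal A}\prod_{j<n}d_j^{-3}\le C^ne^{q^2vn^2/2}.
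\end{equation}
Let $p=qn/\xi$. In the next two subsections we show that, for large $n$,
\begin{equation}\label{goal}
\E[D^{\pm p}]\le C^n\,n^{-\xi\alpha_\pm p}\,e^{\xi^2v_\pm p^2/2}.
\end{equation}
This implies Theorem~\ref{UB}. Indeed, the upper bound in \eqref{mom} follows for all $p\ge1$ by monotonicity of $L^p$ norms. For \eqref{tail}, choose $n$ so that $\xi v_\pm p=s+\alpha_\pm\log s+O(1)$. Markov's inequality then bounds the left side of \eqref{tail} by
\[
-\xi p(s+\alpha_\pm\log s)+\tfrac12\xi^2v_\pm p^2+O(s)=-\frac{(s+\alpha_\pm\log s)^2}{2v_\pm}+O(s).
\]

\subsection{Small distances}

\begin{proof}[Proof of \eqref{goal} with the sign $-$]
Case (A) is case (D) with $K=\bar B(0,a)$ and $K'=\partial B(0,b)$. In case (D), use the linear frame with $\Phi=\dist(\cdot,K)$ and $H=\{\Phi\le\ell\}$. In case (C), use the linear frame with $H=R$, $\ell=a$, and $\Phi$ the horizontal coordinate measured from the left side. In case (B), use the radial frame. In each case $v=v_-$, and every admissible path meets every fibre and has Euclidean diameter at least $c$.

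Such a path passes within $r_j/4$ of some $z_j\in Z_j$, so it crosses the annulus defining $m(z_j,r_j)$. These annuli are disjoint. By the inequality of arithmetic and geometric means and \eqref{radii}, its length is at least
\[
\sum_jm(z_j,r_j)\ge n\prod_jm(z_j,r_j)^{1/n}\ge c\,n^{1-\xi Q}\exp\Big\{\frac\xi n\sum_jW^-(z_j,r_j)\Big\}.
\]
Since $1-\xi Q=\xi\alpha_-$, it follows that
\[
D^{-p}\le C^nn^{-\xi\alpha_-p}\sum_{\mathbf z\in\mathcal A}e^{-q\sum_jW^-(z_j,r_j)}.
\]
Take expectations and use \eqref{sum}, noting that $d_j\ge1$.
\end{proof}

\subsection{Large distances}

\begin{proof}[Proof of \eqref{goal} with the sign $+$]
In case (A), use the radial frame. In case (B), use the linear frame with $\Phi(z)=|z|-a$, $\ell=b-a$ and $H$ the closed annulus. In case (C), use the linear frame with $H=R$, $\ell=b$, and $\Phi$ the height above the bottom side. In each case $v=v_+$. We claim that
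\begin{equation}\label{fibre}
D\le2\sum_{z\in Z_j}M(z,r_j)\qquad\text{for every }j.
\end{equation}
Apply Lemma~\ref{glue} to the chain $Z_j$. In case (A), the first and last loops meet the two boundary circles. In case (B), we obtain a closed path in the annulus with winding number one; the factor $2$ accounts for the repeated term of the chain. In case (C), the first and last loops contain points to the left and to the right of $R$. The path joining them stays in $\{0<\Phi<b\}$, so it contains a crossing of $R$. This proves \eqref{fibre}.

We now select one point on each fibre. By \eqref{fibre} and \eqref{count}, there is $z_1\in Z_1$ with $M(z_1,r_1)\ge cn^{-4}D$. Given $z_j$, there is $z_{j+1}\in Z_{j+1}$ with $M(z_{j+1},r_{j+1})\ge c\,d_j^{-3}D$, since otherwise \eqref{count} would contradict \eqref{fibre}. Multiplying these inequalities and using \eqref{radii},
\[
D^n\le C^nn^{-\xi Qn}\prod_{j<n}d_j^3\ \exp\Big\{\xi\sum_jW^+(z_j,r_j)\Big\}.
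\]
Raise this to the power $q/\xi$, bound the right side by its sum over $\mathbf z\in\mathcal A$, and apply \eqref{sum}.
\end{proof}

\section{Porous sets and coarse-graining}\label{S4}

This section proves Proposition~\ref{CG}. Both frames reduce to the following stability property of the roots of unity.

\begin{lemma}\label{circle}
Let $N\ge2$ and $\theta_j=\theta_0+2\pi j/N+\varepsilon_j$ for $1\le j\le N$, with $|\varepsilon_j|\le\pi/(2N)$. Then
\[
\prod_{j\ne k}|e^{i\theta_j}-e^{i\theta_k}|\ge C^{-N}N^N.
\]
\end{lemma}

\begin{proof}
Let $F(x)=\log|2\sin(x/2)|$, so that $F''(x)=-1/(4\sin^2(x/2))$. Put $x_{jk}=2\pi(j-k)/N$, and let $\|j-k\|$ be the distance from $j-k$ to $N\mathbb Z$. For $j\neq k$, the perturbation $|\varepsilon_j-\varepsilon_k|\le\pi/N$ is at most half the distance from $x_{jk}$ to $2\pi\mathbb Z$. By Taylor's formula,
\[
F(\theta_j-\theta_k)\ge F(x_{jk})+F'(x_{jk})(\varepsilon_j-\varepsilon_k)-C\|j-k\|^{-2}.
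\]
Sum over $j\ne k$. The first terms add up to $N\log N$, and the last ones to at least $-CN$. The linear terms cancel, because $F'$ is odd and $2\pi$-periodic, so that the sum of $F'(x_{jk})$ over either index vanishes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{CG}]
The bounds \eqref{radii} are immediate for a radial frame. For a linear frame they follow from $\prod_j2\sin\vartheta_j=2$ and the concavity of the sine on $[0,\pi]$. The discs have closures in $\D$ for large $n$, since the fibres stay in a fixed compact subset of $\D$.

Let $x_j\in B(z_j,8r_j)$. We construct distinct points $\tau_j$ such that
\begin{equation}\label{proj}
|x_j-x_k|\ge|\tau_j-\tau_k|,\qquad|\tau_{j+1}-\tau_j|\le Cr_j,\qquad\prod_jr_j\prod_{j\ne k}|\tau_j-\tau_k|\ge C^{-n}e^{-vn^2}.
\end{equation}
In particular, this shows that the discs are disjoint.

For a radial frame, write $x_j=|x_j|e^{i\theta_j}$. Then $|x_j|\ge a':=a(1-\frac1{10n})$ and $|\theta_j-2\pi j/n|\le\pi/(2n)$. Take $\tau_j=a'e^{i\theta_j}$. The first bound in \eqref{proj} follows from $|x_j-x_k|\ge|x_jx_k|^{1/2}|e^{i\theta_j}-e^{i\theta_k}|$, and the second is clear. The third follows from Lemma~\ref{circle} and $(a')^{n(n-1)}\ge C^{-n}a^{n^2}$.

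For a linear frame, take $\tau_j=\Phi(x_j)$. The first bound holds because $\Phi$ is $1$-Lipschitz. On the interval $I_j=[\vartheta_j-\frac\pi{4n},\vartheta_j+\frac\pi{4n}]$ we have $\frac12\sin\vartheta_j\le\sin\theta\le2\sin\vartheta_j$. Hence $t(I_j)$ contains all points within $\pi\ell\sin\vartheta_j/(16n)>8r_j$ of $t(\vartheta_j)$, and so $\tau_j=t(\theta_j)$ for some $\theta_j\in I_j$. The $\tau_j$ are thus distinct, lie in $(0,\ell)$, and satisfy the second bound. Next,
\[
|\tau_j-\tau_k|=\frac\ell4\,|e^{i\theta_j}-e^{i\theta_k}|\,|e^{i\theta_j}-e^{-i\theta_k}|.
\]
The $2n$ angles $\pm\theta_j$ satisfy the assumption of Lemma~\ref{circle}. The pairs $(\theta_j,-\theta_j)$ and $(-\theta_j,\theta_j)$ contribute $(2\sin\theta_j)^2$ to the product in that lemma. Taking a square root gives
\[
\prod_j2\sin\theta_j\prod_{j\ne k}|\tau_j-\tau_k|\ge C^{-n}n^n(\ell/4)^{n(n-1)}.
\]
Since $\sin\theta_j\le Cnr_j$, the third bound follows.

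It remains to extract the gain from consecutive discs. Let $x_j\in B(z_j,6r_j)$. By disjointness, $|z_{j+1}-z_j|\ge8(r_j+r_{j+1})$, and therefore
\[
|x_{j+1}-x_j|\ge\tfrac14|z_{j+1}-z_j|\ge c\,d_j\,|\tau_{j+1}-\tau_j|.
\]
Use this for the pairs $(j,j+1)$ and $(j+1,j)$, and the first bound of \eqref{proj} for all other pairs. The third bound then gives \eqref{energy}.
\end{proof}

\section{Lower bounds}\label{S5}

\begin{theorem}\label{LB}
The lower bounds in \eqref{tail} and \eqref{mom} hold.
\end{theorem}

Let $\Gamma\subset\D$ be a closed segment or a circle centred at $0$, and let $v=\log(1/\capa\Gamma)$. For large $n$, set $O=\{g_\Gamma<1/n\}$. This is an ellipse or a disc with closure in $\D$. For $z\in\Gamma$, put $\rho(z)=\dist(z,\partial O)/100$.

Move along $\Gamma$, from one end to the other or once around, in steps of size $|z_{i+1}-z_i|=\rho(z_i)/8$; the last step may be shorter. With $r_i=\rho(z_i)$ this defines a chain $(z_i,r_i)_{i\le N}$, and every point of $\Gamma$ is within $r_i/4$ of some $z_i$. As $\rho$ is $\frac1{100}$-Lipschitz, each point of the plane belongs to at most $C$ of the discs $B(z_i,8r_i)$. Moreover,
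\begin{equation}\label{chain}
N\le Cn,\qquad cn^{-2}\le r_i\le Cn^{-1},\qquad\sum_i\log^2(nr_i)\le Cn.
\end{equation}
For a circle this is clear, since $\rho\asymp1/n$. A segment is the image of the unit circle under a similarity composed with $J(\zeta)=(\zeta+1/\zeta)/2$, and $\partial O$ is the image of $\{|\zeta|=e^{1/n}\}$. The identity $2|\zeta|\,|J(\zeta)-\cos\theta|=|\zeta-e^{i\theta}|\,|\zeta-e^{-i\theta}|$ shows that $\rho\asymp n^{-1}(\sin\theta+n^{-1})$ at the point with parameter $\theta\in[0,\pi]$. Now \eqref{chain} follows by comparing sums over $i$ with integrals against $|dz|/\rho(z)\le Cn\,d\theta$.

Write $m_i=m(z_i,r_i)$ and $M_i=M(z_i,r_i)$. For $i\in\{1,N\}$ only, we add $D_h(z_i,\partial B(z_i,5r_i))$ to $M_i$.

\begin{proposition}[Flattening]\label{flat}
For large $n$ and $|t|\le2n$, each of the events
\[
\big\{M_i\le n^{-\xi Q}e^{\xi t}\text{ for all }i\big\},\qquad\big\{m_i\ge n^{-\xi Q}e^{\xi t}\text{ for all }i\big\}
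\]
has probability at least $\exp\{-t^2/2v-Cn\}$. For circles, the constants are uniform when the radius stays in a compact subset of $(0,1)$.
\end{proposition}

\subsection{Proof of Theorem~\ref{LB}}

Let $n=\lceil s\rceil$. We begin with the sign $+$. Take for $\Gamma$ the circle $\partial B(0,a)$ in case (A), the segment $[a,b]$ in case (B), and the vertical segment bisecting $R$ in case (C). Then $v=v_+$. Every admissible path meets $\Gamma$, and hence crosses the annulus defining some $m_i$. So $D\ge\min_im_i$, and Proposition~\ref{flat} with $t=s+Q\log n$ gives the lower bound in \eqref{tail}.

For the sign $-$, in cases (A) and (D) take a segment of length $\ell$ joining $K$ to $K'$. In case (C) take the horizontal segment bisecting $R$. In case (B) take the circle of radius $a+1/n$, for which the discs $\bar B(z_i,5r_i)$ lie in the annulus. Then $v=v_-+O(1/n)$. Lemma~\ref{glue} gives $D\le\sum_iM_i$, as in the proof of \eqref{fibre}. In cases (A) and (D) we use here that a path from $z_1$ to $\partial B(z_1,5r_1)$ meets $\gamma_1$, and likewise at $z_N$. On the first event of Proposition~\ref{flat} we thus have $D\le Cn^{\xi\alpha_-}e^{\xi t}$. The choice $t=-s-\alpha_-\log n-C$ gives the lower bound in \eqref{tail}.

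Finally, $\E[D^{\pm p}]\ge e^{\xi ps}\,\P(\pm\xi^{-1}\log D\ge s)$. For large $p$, choosing $s$ with $s+\alpha_\pm\log s=\xi v_\pm p$ gives the lower bound in \eqref{mom}. For bounded $p$ that bound holds because $0<D<\infty$ a.s. \qed

\subsection{Proof of Proposition~\ref{flat}}

Decompose $h=\fh+\mathring h$ in $O$. Let $W_i^\pm$ and $\mathring W_i^\pm$ be the variables associated with $M_i$ and $m_i$, and let $\omega_i=\omega(z_i,r_i)$. Both \eqref{weyl} and the invariance in law in \eqref{input} remain true for the two enlarged variables. We repeatedly use that at most $e^{Cn}$ vectors in $\mathbb Z^N$ have $\ell^1$-norm at most $Cn$.

\medskip\noindent\emph{Step 1: the harmonic part.} Consider the seminorm $\|u\|^2=\sum_i\sup_{\bar B(z_i,5r_i)}u^2$. We show that
\begin{equation}\label{step1}
\P\big(\|\fh-t\|^2\le Cn\big)\ge\exp\{-t^2/2v-Cn\}.
\end{equation}
We have $\Var\fh(z_1)\le\Var h_{r_1}(z_1)\le C\log n$. Together with Lemma~\ref{local}, this shows that the event
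\[
G=\Big\{|\fh(z_1)|\le n,\ \sum_i\omega_i^2\le Cn\Big\}
\]
has probability at least $\frac12$. Since $|\fh(z_{i+1})-\fh(z_i)|\le\omega_i$, the vector $(\lfloor\fh(z_i)\rfloor)_i$ takes at most $e^{Cn}$ values on $G$. Hence there is a sub-event of $G$, of probability at least $e^{-Cn}$, on which this vector is constant. If two independent copies $\fh',\fh''$ both belong to this sub-event, then $\|\fh'-\fh''\|^2\le Cn$. As $(\fh'-\fh'')/\sqrt2$ has the law of $\fh$, we obtain \eqref{step1} for $t=0$.

Now let $\cN=\int h\,d\mu_{\overline O}$. By \eqref{eqm}, its variance is $v_n=v-1/n$, and $\operatorname{Cov}(h(\cdot),\cN)=v_n$ on $\overline O$. The shift associated with $t\cN/v_n$ therefore adds the constant $t$ to $\fh$ in $O$. By \eqref{CM},
\[
\P\big(\|\fh-t\|^2\le Cn\big)=e^{-t^2/2v_n}\,\E\big[1\{\|\fh\|^2\le Cn\}\,e^{-t\cN/v_n}\big]\ge e^{-t^2/2v_n}\,\P\big(\|\fh\|^2\le Cn\big).
\]
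The inequality uses the symmetry $h\mapsto-h$ and $\cosh\ge1$. Since $t^2/v_n=t^2/v+O(n)$, \eqref{step1} follows.

\medskip\noindent\emph{Step 2: the local part.} We show that for any deterministic $a_i\ge0$ with $\sum_ia_i^2\le An$,
\begin{equation}\label{step2}
\P\big(\pm\mathring W_i^\pm\le-a_i\text{ for all }i\big)\ge e^{-C(A)n}.
\end{equation}
By Lemma~\ref{local}, $\sum_i|\mathring W_i^\pm|^2\le Cn$ with probability at least $\frac12$. For the two enlarged variables we only need tightness, which follows from \eqref{ring} below because $D_h(0,\partial B(0,5))<\infty$ a.s. Considering the possible values of $(\lceil|\mathring W_i^\pm|\rceil)_i$, we find deterministic integers $k_i\ge0$ with $\sum_ik_i^2\le Cn$ such that
\[
\P\big(\pm\mathring W_i^\pm\le k_i\text{ for all }i\big)\ge e^{-Cn}.
\]
Let $\phi_i\ge0$ be smooth, supported in $B(z_i,8r_i)$, equal to $1$ on $B(z_i,6r_i)$, and with $\|\phi_i\|_\nabla\le C$. Put $f=\mp\sum_i(k_i+a_i)\phi_i$. Since the discs have bounded overlap, $\|f\|_\nabla^2\le C(A)n$. Adding $f$ to $h$ leaves $\fh$ unchanged and, by Weyl scaling, decreases $\pm\mathring W_i^\pm$ by at least $k_i+a_i$. Thus \eqref{CS} gives \eqref{step2}.

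\medskip\noindent\emph{Step 3: conclusion.} Condition on $\fh$ in the event of \eqref{step1}, and set
\[
a_i=\sup_{\bar B(z_i,5r_i)}|\fh-t|+Q\,|\log(nr_i)|.
\]
By \eqref{chain}, $\sum_ia_i^2\le Cn$. The variables $\mathring W_i^\pm$ are independent of $\fh$, so \eqref{step2} applies conditionally. On its event, \eqref{weyl} gives $\pm(W_i^\pm-t)\le-Q|\log(nr_i)|$ for all $i$. With the sign $+$ this implies $M_i\le n^{-\xi Q}e^{\xi t}$, and with the sign $-$ it implies $m_i\ge n^{-\xi Q}e^{\xi t}$. \qed

\section{General continua and geodesics}\label{S6}

For a general continuum we replace the Chebyshev nodes by Fekete points, and accept an entropy of order $n\log n$. In this section $r=n^{-4}$ and $\Lambda=\frac r{10}\mathbb Z^2$.

\begin{proposition}\label{fekete}
Fix a compact set $H\subset\D$, a number $\kappa\in(0,1)$ and a sign. Let $n$ be large and $u\in[n/2,2n]$. Call $z\in\Lambda$ \emph{bad} if $\pm W^\pm(z,r)\ge u$. The probability that there is a continuum $E\subset H$ with $\capa E\ge\kappa$, whose boundary is covered by discs $B(z,r)$ with $z$ bad, is at most
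\[
n^{Cn}\exp\Big\{-\frac{u^2}{2\log(1/\kappa)}\Big\}.
\]
\end{proposition}

\begin{proof}
Given such an $E$, let $y_1,\dots,y_n\in E$ maximise $\prod_{j\ne k}|y_j-y_k|$. These points lie on $\partial E$ by the maximum principle. The product is at least $\kappa^{n(n-1)}$ by the Fekete--Szeg\H o theorem \cite[Section 5.5]{Ra}.

We recall why the points are separated, cf.~\cite{KP}. By maximality, $L_j(z)=\prod_{k\ne j}\frac{z-y_k}{y_j-y_k}$ is bounded by $1$ on $E$. Bernstein's lemma $|L_j|\le e^{ng_E}$ and \eqref{holder} give $|L_j|\le e$ on $B(y_j,\kappa n^{-2})$. By Cauchy's estimate, $|L_j'|\le Cn^2$ on the disc of half this radius. Since $L_j(y_j)=1$ and $L_j(y_k)=0$, we get $|y_j-y_k|\ge cn^{-2}$.

Choose bad points $z_j$ within $r$ of $y_j$. The discs $B(z_j,8r)$ are disjoint, and
\[
\Delta(\mathbf z)\ge r^n\kappa^{n^2}(1-Cn^{-2})^{n^2}\ge c\,r^n\kappa^{n^2}.
\]
There are at most $n^{Cn}$ tuples in $\Lambda$, within distance $r$ of $H$, with these two properties. Fix one, and let $v=\log(1/\kappa)$ and $q=u/(nv)$. By Lemma~\ref{HA}, all its points are bad with probability at most $n^{Cn}\exp\{-qnu+q^2vn^2/2\}=n^{Cn}e^{-u^2/2v}$. A union bound concludes the proof.
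\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $n=\lceil s\rceil$, $\kappa=\capa K$ and $v=\log(1/\kappa)$.

\emph{Upper bound.} Enlarging $U$ increases the distance, so we may assume that $U$ is a disc. Use Proposition~\ref{fekete} with the sign $+$, with $H\subset\D$ a slightly larger closed disc, and with $u=s-(9/\xi)\log n$. Call a point of $\Lambda\cap U$ \emph{good} if it is not bad. Let $\mathcal C$ be the set of good points that can be reached from a good point within $r/8$ of $K$, through good points, in steps of size at most $r/4$. Then
\[
E=K\cup\bigcup_{z\in\mathcal C}\bar B(z,r/8)
\]
is a continuum in $H$ with $\capa E\ge\kappa$.

Let $x\in\partial E$, and let $z$ be a nearest point of $\Lambda$, so that $|x-z|<r/8$. Then $z\notin\mathcal C$, since $x$ is not interior to $E$. But $z$ is within $r/8$ of $K$ or within $r/4$ of $\mathcal C$, so $z$ is not good. Outside the event of Proposition~\ref{fekete}, some such $z$ is not bad either, and hence lies outside $U$. For large $n$ this $z$ is not within $r/8$ of $K$, so $\mathcal C$ contains a point within $r/4$ of $\partial U$.

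We thus have a chain of at most $Cr^{-2}$ good points whose first loop meets $K$ and whose last loop meets $\partial U$. Lemma~\ref{glue} gives $D_h(K,\partial U)\le Cn^8e^{\xi u}<e^{\xi s}$. This proves the upper bound.

\emph{Lower bound.} Let $Z$ be the set of points of $\Lambda$ within $r$ of $K$. Then $D_h(K,\partial U)\ge\min_{z\in Z}m(z,r)$. Let $\cN=\int h\,d\mu_K$, which has variance $v$. By \eqref{input}, $\E[e^{-W^-(z,r)}]\le C/r$. A union bound shows that, with probability at least $\frac12$,
\[
\min_{z\in Z}W^-(z,r)\ge-C\log n\qquad\text{and}\qquad\cN\le C.
\]
By \eqref{eqm}, the shift $f$ associated with $t\cN/v$ is continuous and equals $t(1-g_K/v)$ in $\D$. By \eqref{holder}, $f\ge t(1-Cn^{-2})$ on $\bar B(z,5r)$ for all $z\in Z$. Take $t=s+C'\log n$ with $C'$ large. On the above event, $D_{h+f}(K,\partial U)\ge e^{\xi s}$. Formula \eqref{CM} now gives
\[
\P\big(D_h(K,\partial U)\ge e^{\xi s}\big)\ge\tfrac12\exp\{-t^2/2v-Ct\}.\qedhere
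\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\ell=|z-w|$, and choose $\ell'>\ell$ with $H=\bar B(z,\ell')\subset\D$. We claim that there is $\kappa\in(\ell/4,1)$ with the following property. Every path from $z$ to $w$ that leaves the $\delta$-neighbourhood of $[z,w]$ contains a continuum $E\subset H$ with $\capa E\ge\kappa$.

If the path leaves $H$, its initial piece up to $\partial H$ has capacity at least $\ell'/4$. So if the claim fails, there are continua $E_k\subset H$, containing $z$, $w$ and a point at distance at least $\delta$ from $[z,w]$, with $\capa E_k\to\ell/4$. A subsequential Hausdorff limit $E$ is a continuum of the same kind. By \eqref{holder}, $E\subset\{g_{E_k}\le o(1)\}$, whence $\capa E\le\ell/4$. This forces $E=[z,w]$, a contradiction.

Let $n=\lceil s\rceil$, and suppose that such a path has length at most $e^{-\xi s}$. Each point of $E$ is within $r/10$ of some $x\in\Lambda$, and the path crosses the annulus defining $m(x,r)$. Hence $-W^-(x,r)\ge s-4Q\log n$. By Proposition~\ref{fekete}, such a path exists with probability at most
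\[
\exp\Big\{-\frac{s^2}{2\log(1/\kappa)}+Cs\log s\Big\}.
\]
Since $\log(1/\kappa)<\log(4/\ell)$, the result follows on dividing by the lower bound of Theorem~\ref{T1} in case (D).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
By cases (A) and (B) of Theorem~\ref{T1}, the variables $W^\pm(0,\frac1{10})$ have sub-Gaussian tails on both sides. By the invariance in \eqref{input}, so does $W^\pm(z,\varrho)$ for any fixed $z$ and $\varrho$. Fix $\varrho$ small. A fixed chain from $K_1$ to $K_2$ in $U$ bounds $D_h(K_1,K_2;U)$ from above by a finite sum of variables $M(z,\varrho)$. A finite $\varrho/4$-dense subset of $K_1$ bounds it from below by a finite minimum of variables $m(z,\varrho)$.
\end{proof}

\section{Harmonic averages}\label{S7}

We finally prove Lemmas~\ref{local} and~\ref{HA}. If $u$ is harmonic in $B(z,8r)$, then $e^u$ is subharmonic, so that
\begin{equation}\label{subh}
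\sup_{\bar B(z,5r)}e^u\le\frac{36}{|B(z,6r)|}\int_{B(z,6r)}e^{u(x)}\,dx.
\end{equation}
This lets us avoid a chaining bound for suprema. For $x\in B(z,6r)$, the mean value property also gives $h_r(x)=\fh(x)+\mathring h_r(x)$. By independence, any linear combination of such values $\fh(x)$ has variance at most that of the same combination of circle averages of $h$.

\begin{proof}[Proof of Lemma~\ref{local}]
For $x\in B(z,6r)$ we have $\Var(\fh(x)-\fh(z))\le\Var(h_r(x)-h_r(z))\le C$. Applying \eqref{subh} to $\pm q(\fh-\fh(z))$ bounds the exponential moments of $\omega(z,r)$. Next, by \eqref{weyl},
\begin{equation}\label{ring}
|\mathring W^\pm(z,r)|\le|W^\pm(z,r)-h_r(z)|+|\mathring h_r(z)|+\omega(z,r).
\end{equation}
The variance of $\mathring h_r(z)$ is $\log(\mathrm{CR}/r)$, where $\mathrm{CR}$ is the conformal radius at $z$ of the component of $O$ containing $z$. By Koebe's theorem, $\mathrm{CR}\le400r$. We conclude by \eqref{input} and H\"older's inequality.
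\end{proof}

\begin{proof}[Proof of Lemma~\ref{HA}]
Decompose the field in $O=\bigcup_jB(z_j,8r_j)$. The variables $\mathring W^\pm(z_j,r_j)$ are independent of each other and of $\fh$. By \eqref{weyl}, Lemma~\ref{local} and \eqref{subh}, the expectation to be estimated is at most
\[
C(q)^n\,\E\Big[\prod_j\sup_{\bar B(z_j,5r_j)}e^{\pm q\fh}\Big]\le(36\,C(q))^n\sup_{x_j\in B(z_j,6r_j)}\exp\Big\{\frac{q^2}2\Var\sum_j\fh(x_j)\Big\}.
\]
The discs $\bar B(x_j,r_j)$ are disjoint and lie in $\D$, where the covariance is $\log(1/|z-w|)$. Therefore
\[
\Var\sum_j\fh(x_j)\le\Var\sum_jh_{r_j}(x_j)=\sum_j\log\frac1{r_j}+\sum_{j\ne k}\log\frac1{|x_j-x_k|}\le\log\frac1{\Delta(\mathbf z)}.\qedhere
\]
\end{proof}

\end{document}
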